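\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\title{$\cC$-operators and spectral synthesis:\\
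a sharp threshold for the Bender--Boettcher Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\cC$-operator of $\PT$ quantum mechanics is usually defined by its action
on eigenfunctions. We determine when this prescription suffices for
$p^2+x^2(ix)^\nu$ in $L_2(\RR)$, $0<\nu<2$: its closure is a $\cC$-operator if
and only if $\nu\le\sqrt5-1$. Above this value the spectrum is still real and
simple and the eigenfunctions are still complete. However, the metric $\cP\cC$
on their span has infinite deficiency indices, spectral synthesis fails, and no
summation method makes the relation $\sum(-1)^n\phi_n(x)\phi_n(y)=\delta(x-y)$
valid on $L_2(\RR)$. The same construction shows that the Keldysh--Lidskii angle
is the exact limit of spectral synthesis for $-d^2/dx^2+e^{i\ga}x^N$, $1\le N<2$,
on the half-line. This gives complete dissipative operators without spectral
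synthesis in every Schatten class of exponent greater than one.
\end{abstract}

\section{Introduction}

$\PT$ quantum mechanics began with the observation of Bender and Boettcher
\cite{BB} that the Hamiltonians
\begin{equation}\label{H}
H_\nu=-\frac{d^2}{dx^2}+x^2(ix)^\nu,\qquad \nu>0,
\end{equation}
have positive eigenvalues $E_0<E_1<\dots$. This was proved by Dorey, Dunning and
Tateo \cite{DDT}. For $\nu<2$ the problem is posed in $L_2(\RR)$. With
eigenfunctions normalized by $\PT\phi_n=\phi_n$ and
$\int\phi_n\phi_m\,dx=(-1)^n\delta_{nm}$, Bender, Brody and Jones \cite{BBJ}
based a quantum theory on the two formulas
\begin{equation}\label{BBJ}
\sum_n(-1)^n\phi_n(x)\phi_n(y)=\delta(x-y),\qquad
\cC(x,y)=\sum_n\phi_n(x)\phi_n(y).
\end{equation}
The first was supported by numerical evidence. The second says that
$\cC\phi_n=(-1)^n\phi_n$.

The natural setting for (\ref{BBJ}) is a Krein space, that is, a Hilbert space
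$\fH$ with the indefinite metric $[f,g]=(Jf,g)$, where $J=J^*=J^{-1}$. For
(\ref{H}), $J$ is the parity $\cP$. Albeverio, G\"unther and Kuzhel \cite{AGK}
used the correspondence between $\cC$-symmetries and invariant pairs of maximal
definite subspaces to construct bounded operators $\cC=e^QJ$ for point
interactions. For (\ref{H}) bounded operators are not enough. Already for $\nu=1$
the eigenfunctions are complete but are not a basis \cite{SK,He}. One therefore
uses the following notion \cite{BK,KS}.

\begin{definition}
An operator $\cC$ in $\fH$ is a $\cC$-operator if $J\cC$ is positive and
self-adjoint and $\cC^2=I$ on $\mathcal D(\cC)$. Equivalently, $\cC=e^QJ$ with a
self-adjoint, possibly unbounded, $Q$ anticommuting with $J$.
\end{definition}

Let $\cC_0$ be defined on the linear span of the eigenfunctions by
$\cC_0\phi_n=(-1)^n\phi_n$. Bender and Kuzhel \cite{BK} pointed out that its
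closure is a $\cC$-operator when $\{\phi_n\}$ is a basis, but need not be one when
$\{\phi_n\}$ is only complete. The abstract theory of this alternative is
developed in \cite{KS,KKS,BaK}. To decide which case occurs for (\ref{H}), we
study a property lying between completeness and the basis property.

\begin{definition}\label{hc}
Let $\langle f,g\rangle=\int fg\,dx$, and let $\{\phi_n\}\subset L_2$ satisfy
$\langle\phi_n,\phi_m\rangle\ne0$ exactly when $n=m$. The system is hereditarily
complete if every $f\in L_2$ lies in the closed span of those $\phi_n$ for which
$\langle f,\phi_n\rangle\ne0$. By the Hahn--Banach theorem this means that
\begin{equation}\label{HC}
\langle f,\phi_n\rangle\langle g,\phi_n\rangle=0\ \text{ for all } n
\quad\Longrightarrow\quad \langle f,g\rangle=0 .
\end{equation}
\end{definition}

Any method of summing the first series in (\ref{BBJ}) on $L_2$ requires
(\ref{HC}). For a compact injective operator with simple eigenvalues and complete
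eigenvectors, hereditary completeness is equivalent to \emph{spectral synthesis}:
every closed invariant subspace is spanned by eigenvectors \cite[Theorem 4.1]{Ma}.
Complete compact operators without synthesis were constructed by Hamburger
\cite{Ha} and Markus \cite{Ma}. More recent examples are systems of exponentials
\cite{BBB} and rank one perturbations of self-adjoint operators \cite{BY}. We know
of no earlier example given by a Schr\"odinger operator with local boundary
conditions.

Our main result (Theorem \ref{main}) is that for $0<\nu<2$ the following are
equivalent:
\begin{itemize}
\item[(i)] the eigenfunctions of $H_\nu$ are hereditarily complete;
\item[(ii)] the closure of $\cC_0$ is a $\cC$-operator;
\item[(iii)] $\nu\le\sqrt5-1$.
\end{itemize}
Thus the family (\ref{H}) has a transition inside the region of unbroken
$\PT$-symmetry. We also find the exact threshold for synthesis for the operators
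$-d^2/dx^2+e^{i\ga}x^N$, $1\le N<2$, on the half-line (Theorem \ref{half}).
Their eigenfunctions are known to stay complete beyond it \cite{SS,Tu}.

Strictly below the thresholds the proofs are the classical Phragm\'en--Lindel\"of
argument of Keldysh and Lidskii \cite{GK,Li}. The new parts are the critical case
and, above all, the failure of synthesis beyond it.

Section 2 relates $\cC_0$ to hereditary completeness. Section 3 treats the
equation on a half-line and constructs functions with prescribed, exponentially
growing, expansion coefficients. Section 4 applies this construction to the two
families of operators.

We write $\la=re^{i\al}$, $W(u,v)=uv'-u'v$ and $|w|_x=|w(x)|+|w'(x)|$. A prime
denotes the derivative in the space variable and a dot the derivative in $\la$.
The letters $C,K$ denote large and $c,\delta$ small positive constants. The
relation $X\preceq Y$ means that $|X|\le C(2+r+|x|)^CY$ for $r\ge r_0$. Here
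$r_0>0$ is any fixed number, and $|x|$ is omitted if $X$ does not depend on $x$.

\section{$J$-Orthonormal Systems and $\cC$-Operators}

\subsection{Definite subspaces.}
Put $P_\pm=\frac12(I\pm J)$ and $\fH_\pm=P_\pm\fH$. On a closed nonnegative
subspace $\fL$ one has $\|f\|^2\le2\|P_+f\|^2$. So $P_+$ is injective on $\fL$ and
$P_+\fL$ is closed. The subspace is maximal nonnegative if and only if
$P_+\fL=\fH_+$ \cite{AI}. The same holds for nonpositive subspaces and $P_-$.

Let $\{\phi_n\}_{n\ge0}$ be a complete system with
$[\phi_n,\phi_m]=(-1)^n\delta_{nm}$. Denote by $\fL_+$ and $\fL_-$ the closed
spans of the $\phi_n$ with even and with odd $n$, and put
$n_\pm=\dim(\fH_\pm\ominus P_\pm\fL_\pm)$. Hereditary completeness refers here to
the coefficients $[f,\phi_n]$. For (\ref{H}) they equal $\langle f,\phi_n\rangle$.

\subsection{The closure of $\cC_0$.}

\begin{proposition}\label{krein}
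(a) The positive symmetric operator $G_0=J\cC_0$ has both deficiency indices equal
to $n_++n_-$. The closure of $\cC_0$ is a $\cC$-operator if and only if
$n_+=n_-=0$, that is, if and only if $\fL_+$ and $\fL_-$ are maximal.

(b) If $\{\phi_n\}$ is hereditarily complete, then $n_+=n_-=0$.

(c) Let $X$ be an $m$-dimensional subspace, $m<\infty$, whose nonzero elements
satisfy $[f,\phi_n]=0$ for all even $n$ and $\sum_n|[f,\phi_n]|^2=\infty$. Then
$n_+\ge m$. With odd $n$ in place of even $n$, one gets $n_-\ge m$.
\end{proposition}

\begin{proof}
(a) Since $G_0\ge0$, its deficiency indices equal the codimension of the closed
range of $G_0+I$. Now $(G_0+I)\phi_n=2P_\pm\phi_n$ for $(-1)^n=\pm1$, which gives
the first claim. If $G_0$ is essentially self-adjoint, the identity
$JG_0J=G_0^{-1}$ passes to the closure, so the closure of $\cC_0$ is a
$\cC$-operator. The converse is immediate.

(b) If $f\in\fH_+\ominus P_+\fL_+$, then $[f,\phi_n]=0$ for even $n$. Hence
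$f\in\fL_-$ and $\|f\|^2=[f,f]\le0$. The proof for $n_-$ is the same.

(c) For $f\in X$ put $f^K=f+\sum_{n\le K}[f,\phi_n]\phi_n$. This vector is
$J$-orthogonal to $\fL_+$, and
\[
[f^K,f^K]=[f,f]+\sum_{n\le K}|[f,\phi_n]|^2 .
\]
By compactness of the unit sphere of $X$, this form is positive definite on $X$
for large $K$. Then $\fL_+\dotplus\{f^K:f\in X\}$ is a nonnegative subspace in
which $\fL_+$ has codimension $m$. As $P_+$ is injective on it, $n_+\ge m$.
\end{proof}

\section{The Half-Line Construction}

\subsection{Preliminaries.}
Fix $1\le N<4$ and $0<\ga<\pi$, and put
\[
\rho=\frac12+\frac1N,\qquad d=\frac{\pi}{N+2},\qquad \al_0=\frac{2\ga}{N+2},
\qquad \Sigma=\{\la:0\le\al\le\ga\}.
\]
Let $L=-d^2/dx^2+e^{i\ga}x^N$ act in $L_2(\RR_+)$ with the Dirichlet condition.
The operator $e^{-i\ga/2}L$ is $m$-sectorial with compact resolvent, and
$\|(L-\la)^{-1}\|\le1/\dist(\la,\Sigma)$.

We consider
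\begin{equation}\label{ode}
w''=qw,\qquad q=e^{i\ga}x^N-\la,\qquad |\al-\al_0|\le\pi,
\end{equation}
for $x$ on the Riemann surface of the logarithm. Solutions and their derivatives
have limits at $x=0$ that do not depend on the direction. Put
\[
x_\la=(e^{-i\ga}\la)^{1/N},\qquad \Xi(x,\la)=\int_{x_\la}^x\sqrt q\,dx,\qquad
\Lambda=Ae^{-i\ga/N}\la^\rho,\qquad A=\int_0^1\sqrt{1-t^N}\,dt .
\]
For $|x|>|x_\la|$ we take the branch $\sqrt q\sim e^{i\ga/2}x^{N/2}$. Elsewhere
$\sqrt q$ and $\Xi$ are continued from infinity along the path under
consideration. Note that $\Im\Lambda=Ar^\rho\sin\rho(\al-\al_0)$.

Let $S_k=\{x:|\ga+(N+2)\arg x-2\pi k|<\pi\}$, $k=0,\pm1$. By the Liouville--Green
theorem \cite[Chapter 6, Theorem 11.1]{Ol} there are solutions $Y_k(x,\la)$,
holomorphic in $\la$, such that
\begin{equation}\label{LG}
Y_k=i^kq^{-1/4}e^{-(-1)^k\Xi}(1+o(1)),\qquad
Y_k'=-(-i)^kq^{1/4}e^{-(-1)^k\Xi}(1+o(1))
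\end{equation}
as $x\to\infty$ in the closure of $S_k$. In a closed subsector of $S_k$ the
factors $1+o(1)$ are uniformly bounded for $r\ge r_0$, $|x|^N\ge Kr$. On the
common boundary rays one finds $W(Y_0,Y_{\pm1})=\pm2i$.

Put $Z(\la)=Y_0(0,\la)$ and $\psi_\la=Y_0/Z$. Let $\chi_\la$ be the solution with
$\chi_\la(0)=0$, $\chi_\la'(0)=1$. Then
\begin{equation}\label{split}
Y_{\pm1}(x,\la)=Y_{\pm1}(0,\la)\,\psi_\la(x)\pm2i\,\chi_\la(x)/Z(\la).
\end{equation}

On the central ray $x=e^{-i\al_0/2}t$ of $S_0$, equation (\ref{ode}) becomes
$-w''+t^Nw=e^{-i\al_0}\la w$. Let $0<e_0<e_1<\dots$ be the Dirichlet eigenvalues of
this self-adjoint problem. Then the zeros of $Z$, which are the eigenvalues of
$L$, are $\la_j=e^{i\al_0}e_j$. Green's formula and rotation to the central ray
give
\begin{equation}\label{norm}
\int_0^\infty Y_0(x,\la_j)^2dx=-\dot Z(\la_j)\,Y_0'(0,\la_j)\ne0 .
\end{equation}
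Up to a rotation, $\psi_\la'(0)$ is the Weyl function of the self-adjoint problem.
Hence $\psi_\la'(0)\preceq1$ for $|\al-\al_0|\ge\delta$. Multiplying (\ref{ode}) by
$\overline{\psi_\la}$ and integrating, we also get
\begin{equation}\label{sect}
\dist(\la,\Sigma)\,\|\psi_\la\|^2\le|\psi_\la'(0)| .
\end{equation}

\subsection{Estimates of solutions.}

\begin{lemma}\label{gron}
Let $w$ solve (\ref{ode}), and let $q$ run through a straight segment as $x$ goes
along a path from $x_1$ to $x_2$. Then
\[
|w|_{x_2}\le C(2+r+|x_1|+|x_2|)^C\,|w|_{x_1}\exp\int_{x_1}^{x_2}|\Re(\sqrt q\,dx)| .
\]
\end{lemma}

\begin{proof}
The part of the path where $|q|\le1$ has length at most $2$, so it contributes a
bounded factor. On the remaining parts, of which there are at most two, the
functions $w_\pm=q^{1/4}w\pm q^{-1/4}w'$ satisfy
\[
w_\pm'=\pm\sqrt q\,w_\pm+\frac{q'}{4q}\,w_\mp .
\]
Thus $|d\log\max|w_\pm||\le|\Re(\sqrt q\,dx)|+|dq|/(4|q|)$. On a straight segment
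with $1\le|q|\le R$ one has $\int|dq|/|q|\le2+2\log R$.
\end{proof}

Suppose that a path runs from $x$ to infinity in an interior direction of $S_k$,
that $q$ runs through a half-line, and that $\Re(\sqrt q\,dx)$ does not change
sign. Applying (\ref{LG}) at a point $X$ of the path with $|X|^N=K(r+|x|^N)$, and
then Lemma \ref{gron}, we obtain
\begin{equation}\label{prog}
|Y_k|_x\preceq\exp\big(-(-1)^k\Re\Xi(x,\la)\big).
\end{equation}

For $x\ge0$ put $\theta(x,\la)=\int_0^x|\Re\sqrt q|\,dx$. If $x^N\ge Kr$, then
$\theta(x,\la)\ge cx^{N\rho}$, and
\[
I(\la)=\theta(x,\la)-\Re\Xi(x,\la)
\]
does not depend on $x$. By scaling, $I(\la)=O(r^\rho)$. For $0<\al\le\ga$ let
$\xi=\xi(\la)=(\Im\la/\sin\ga)^{1/N}$ be the point of $\RR_+$ where $q$ is real.
This is the point at which the pseudomodes of Davies \cite{Da} concentrate.
Continuing $\Xi$ along $\RR_+$, define
\[
p(\al)=-r^{-\rho}\Re\Xi(\xi,\la).
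\]
By scaling, $p$ does not depend on $r$.

\begin{lemma}\label{est}
(i) The function $p$ extends continuously to $[0,\ga]$. It is positive on
$[0,\ga)$, and $p(\al)=O((\ga-\al)^{3/2})$. The quantity $\Im\Lambda+p(\al)r^\rho$
is positive for $0<\al\le\ga$ and zero for $\al=0$.

(ii) $|Y_1|_{\xi(\la)}\preceq e^{-p(\al)r^\rho}$ for $0<\al\le\ga$.

(iii) $|\chi_\la|_x\preceq e^{\theta(x,\la)}$ and
$|Y_0|_x\preceq e^{I(\la)-\theta(x,\la)}$ for $x\ge0$. In $\Sigma$ one has
$I(\la)=\Im\Lambda+2p(\al)r^\rho$.

(iv) In the sector $-\delta\le\al\le\ga+\delta$ one has
$|Y_{\pm1}|_0\preceq e^{\pm\Im\Lambda}$ and $|Y_0|_0\preceq e^{|\Im\Lambda|}$.
In its closed subsectors avoiding the ray $\al=\al_0$ one has
$1/Z\preceq e^{-|\Im\Lambda|}$.
\end{lemma}

\begin{proof}
Let $0<\al\le\ga$ and consider the path $v:=e^{i\ga}x^N=\la-s$, $s\ge0$. It starts
at $x_\la$ and passes through $\xi$ at $s=r\sin(\ga-\al)/\sin\ga$. Since $\arg v$
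increases from $\al$ to $\pi$, it ends in the direction $\arg x=(\pi-\ga)/N$,
which is interior to $S_1$. On the path $\sqrt q=i\sqrt s$ and
\[
\arg(\sqrt q\,dx)=\frac{3\pi}2-\frac\ga N-\Big(1-\frac1N\Big)\arg v
\in\Big[\frac\pi2+\frac{\pi-\ga}N,\ \frac{3\pi}2-\frac\ga N\Big].
\]
So $\Re(\sqrt q\,dx)<0$. Now (\ref{prog}) gives (ii). Integration from $x_\la$ to
$\xi$ shows that $p>0$ on $(0,\ga)$ and $p(\al)=O((\ga-\al)^{3/2})$.

Let $0<\al<\ga$. On $\RR_+$, $\Re\sqrt q$ is positive for $x>\xi$ and negative for
$x<\xi$. Deforming the path of integration to the segment from $x_\la$ to $0$
gives $\Xi(0,\la)=-i\Lambda$. Hence
\begin{equation}\label{thxi}
\theta(\xi,\la)=\Im\Lambda+p(\al)r^\rho,\qquad I(\la)=\theta(\xi,\la)+p(\al)r^\rho .
\end{equation}
By continuity this also holds for $\al=\ga$. As $\al\to0$ we have $\xi\to0$, so
$p(\al)\to A\sin(\ga/N)>0$. This proves (i) and the formula for $I$. The bounds in
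(iii) follow from Lemma \ref{gron} on $\RR_+$, started at $0$ and at a point $X$
with $X^N=K(r+x^N)$, respectively.

For (iv) we apply (\ref{prog}) on the central ray of $S_k$. With $t=|x|$ one has
$q\,dx^2=(t^N-\la e^{i(4kd-\al_0)})dt^2$ on this ray, so $\Re(\sqrt q\,dx)$ keeps
its sign. The ray meets a zero of $q$ only if $\al\equiv\al_0-4kd\pmod{2\pi}$.
Between such angles $\Xi(0,\la)$ is holomorphic in $\la$.

For $k=0$, letting $\al\to\al_0\pm0$ shows that $\Xi(0,\la)=\pm i\Lambda$ when
$\pm(\al-\al_0)>0$. For $k=\pm1$ no exceptional angle lies in $[0,\ga]$, because
$\al_0<2d$, $\ga-\al_0<Nd$ and $1\le N<4$. If $\al$ is slightly less than $\al_0$,
then $q$ has no zero between the central rays of $S_0$ and $S_1$. So
$\Xi(0,\la)=-i\Lambda$ for $k=1$. In the same way $\Xi(0,\la)=i\Lambda$ for $k=-1$.
This gives the upper bounds. The bound for $1/Z$ follows from
$2\le|Z|(1+|\psi_\la'(0)|)\,|Y_{\pm1}|_0$.
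\end{proof}

\subsection{The resolvent and entire functions.}

\begin{lemma}\label{res}
$\|(L-\la)^{-1}\|+\|\psi_\la\|\preceq1+e^{I(\la)}/|Z(\la)|$. In particular, both
norms are $\preceq e^{2p(\al)r^\rho}$ for $\ga-\delta\le\al\le\ga$.
\end{lemma}

\begin{proof}
The bound for $\psi_\la$ follows from Lemma \ref{est}(iii). So does the bound
$e^I/|Z|$, up to a power of $r$, for the kernel
$\chi_\la(\min\{x,y\})\psi_\la(\max\{x,y\})$ of $R=(L-\la)^{-1}$ on the square
$x^N,y^N\le Kr$. Let $B$ be multiplication by $Kre^{i\ga/2}$ on $\{x^N\le Kr\}$
and by $0$ elsewhere. For large $K$ we have $\Re e^{-i\ga/2}(L+B-\la)\ge r$, so
$\tilde R=(L+B-\la)^{-1}$ has norm at most $1/r$. It remains to use
$R=\tilde R+\tilde RB\tilde R+\tilde RBRB\tilde R$ and Lemma \ref{est}(iv).
\end{proof}

\begin{lemma}\label{PL}
Let $F$ be entire with $\log|F|\le C(1+r^\rho)$. Let
$\Sigma'=\{\ga'\le\al\le\ga\}$, where $\ga'\in\{0,-\ga\}$ and
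$\ga-\ga'\le\pi/\rho$. Suppose that $F\preceq1$ for $\dist(\la,\Sigma')\ge1$, and
that $F\preceq e^{Cp(\al)r^\rho}$ for $\ga-\delta\le\al\le\ga$. Then $F$ is a
polynomial.
\end{lemma}

\begin{proof}
If $\ga-\ga'<\pi/\rho$, apply the Phragm\'en--Lindel\"of theorem in a translate of
$\Sigma'$ containing its $1$-neighbourhood. Let $\ga-\ga'=\pi/\rho$, and let $h_F$
be the indicator of $F$. Then $h_F(\ga')\le0$. Trigonometric convexity
\cite[Chapter I]{Le} gives, for $\ga'<\al<\beta<\ga$ with $\beta$ near $\ga$,
\[
h_F(\al)\le\frac{Cp(\beta)}{\sin\rho(\beta-\ga')}=O\big((\ga-\beta)^{1/2}\big).
\]
Thus $h_F\le0$ and $F$ has minimal type. For such functions the
Phragm\'en--Lindel\"of theorem also holds in a sector of opening $\pi/\rho$.
\end{proof}

We will also use a standard fact about interlacing zeros \cite[Chapter VII]{Le}.
If $0<a_0<a_1<\dots\to\infty$, then $h(z)=\prod_k(1-z/a_{2k})/(1-z/a_{2k+1})$ maps
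the upper half-plane into the lower one. Hence
\begin{equation}\label{inter}
|h(z)|^{\pm1}\le C(1+|z|^2)/|\Im z| .
\end{equation}

\subsection{Functions with prescribed coefficients.}
Put $\la_*=r_0e^{i\ga}$ and $\Sigma_0=\la_*+\Sigma$. Choose $r_0<1$ so small that
all $\la_j$ are interior to $\Sigma_0$. The boundary of $\Sigma_0$ consists of the
rays $\ell_0=\la_*+\RR_+$ and $\ell_\ga=\la_*+e^{i\ga}\RR_+$. Rays are oriented
outwards and boundaries of domains positively, so $\partial\Sigma_0=\ell_0-\ell_\ga$.

\begin{theorem}\label{trans}
Let $k$ be continuous with $k<p$ on $[0,\ga]$. Let $D$ be holomorphic near
$\Sigma_0$ with $|D(\la)|\le e^{k(\al)r^\rho}$ in $\Sigma_0$. Put
\[
f_D(x)=\frac1{2\pi i}\int_{\partial\Sigma_0}\frac{D(\la)}{Z(\la)}\,\chi_\la(x)\,d\la .
\]
Then $|f_D|_x\le C\exp(-cx^{N\rho})$ for $x\ge0$, where $C$ and $c$ may depend on
$k$ but not on $D$. For $\mu\in\Sigma\setminus\partial\Sigma_0$, $\mu\ne0$,
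\begin{equation}\label{coef}
\int_0^\infty f_D(x)Y_0(x,\mu)\,dx
=\frac{Z(\mu)}{2\pi i}\int_{\partial\Sigma_0}\frac{D(\la)\,d\la}{Z(\la)(\la-\mu)}
-\begin{cases}D(\mu),&\mu\in\Sigma_0,\\0,&\mu\notin\Sigma_0.\end{cases}
\end{equation}
In particular, $\langle f_D,Y_0(\cdot,\la_j)\rangle=-D(\la_j)$.
\end{theorem}

\begin{proof}
We have $k(\ga)<p(\ga)=0$, and $r^{-\rho}\Im\Lambda\to-p(0)$ along $\ell_0$. By
Lemma \ref{est}(iv), $|D|\,|Y_1|_0$ on $\ell_0$, $|D|\,|Y_{-1}|_0$ on $\ell_\ga$,
and $D/Z$ on both rays are $O(e^{-cr^\rho})$. For bounded $x$, solutions exceed
their initial data by at most a factor $Ce^{Cr^{1/2}}$, and $\rho>1/2$. So all the
integrals below converge locally uniformly in $x$ and may be differentiated twice.
By (\ref{split}),
\begin{equation}\label{four}
\begin{split}
-4\pi f_D={}&\int_{\ell_0}DY_1\,d\la+\int_{\ell_\ga}DY_{-1}\,d\la\\
&-\int_{\ell_0}DY_1(0,\la)\psi_\la\,d\la-\int_{\ell_\ga}DY_{-1}(0,\la)\psi_\la\,d\la .
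\end{split}
\end{equation}
Let $x^N\ge r_0$. We show that, after a change of contour, every integrand and
its $x$-derivative are bounded by
\begin{equation}\label{goal}
C\exp\big(-c(r^\rho+x^{N\rho})\big).
\end{equation}

By Lemma \ref{est}, $|\psi_\la|_x\preceq e^{-\theta(x,\la)}$ on $\ell_\ga$ and
$|\psi_\la|_x\preceq e^{o(r^\rho)-\theta(x,\la)}$ on $\ell_0$. Since
$\theta(x,\la)\ge cx^{N\rho}$ for $x^N\ge Kr$, the last two integrands in
(\ref{four}) satisfy (\ref{goal}).

Put $V=e^{i\ga}x^N\in\ell_\ga$. In the first integral replace $\ell_0$ by the
segment $[\la_*,V]$ followed by the ray $V+\RR_+$. This is allowed, since
$\al\to0$ at infinity in the half-strip between the two rays. The sum of the first
two integrals becomes
\begin{equation}\label{legs}
\int_{\la_*}^VD\,(Y_1+Y_{-1})\,d\la+\int_{V+e^{i\ga}\RR_+}DY_{-1}\,d\la
+\int_{V+\RR_+}DY_1\,d\la .
\end{equation}
For $\la\in\ell_\ga$ we have $x_\la=\xi(\la)>0$, and $\theta(x_\la,\la)=\Im\Lambda$
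by (\ref{thxi}).

On the first path $x\ge x_\la$. By (\ref{split}),
$Y_1+Y_{-1}=(Y_1(0,\la)+Y_{-1}(0,\la))\psi_\la$. Therefore
\[
|D|\,|Y_1+Y_{-1}|_x\preceq\exp\big(k(\ga)r^\rho-[\theta(x,\la)-\theta(x_\la,\la)]\big),
\]
and the bracket is nonnegative, and at least $cx^{N\rho}$ for $x^N\ge Kr$.

On the second path $x\le x_\la$. By Lemmas \ref{gron} and \ref{est}(iv),
\[
|D|\,|Y_{-1}|_x\preceq\exp\big(k(\ga)r^\rho-\Im\Lambda+\theta(x,\la)\big)
\le e^{k(\ga)r^\rho}.
\]

On the third path $x=\xi(\la)$ and $r\ge x^N\sin\ga$. By Lemma \ref{est}(ii),
\[
|D|\,|Y_1|_x\preceq e^{(k(\al)-p(\al))r^\rho}.
\]
Thus (\ref{goal}) holds on all three paths, and the estimate of $f_D$ follows.

To prove (\ref{coef}), define $u$ like $f_D$, with $D(\la)/(\la-\mu)$ in place of
$D(\la)$. Then $-u''+(e^{i\ga}x^N-\mu)u=f_D$ and $u(0)=0$. Hence
\[
\int_0^\infty f_DY_0(\cdot,\mu)\,dx=u'(0)Z(\mu)+\lim_{x\to\infty}W(u,Y_0(\cdot,\mu)).
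\]
The first term on the right is the integral in (\ref{coef}). If
$\mu\notin\Sigma_0$, then $|u|_x\to0$ by the first part of the theorem, and the
limit vanishes. If $\mu\in\Sigma_0$, then for large $x$ the change of contour
crosses the pole $\mu$, while all the estimates remain valid. So $u$ differs from
$-\frac i2D(\mu)Y_1(\cdot,\mu)$ by a function that tends to zero with its
derivative. As $W(Y_1,Y_0)=-2i$, the limit equals $-D(\mu)$.
\end{proof}

\begin{remark}
The theorem allows $D$ to grow exponentially inside $\Sigma_0$. In the
applications this growth comes from a factor of the form $\exp(\tau\la^\rho)$,
which decays on both sides of a sector slightly wider than $\pi/\rho$. The same
device underlies the contour integral for the Mittag-Leffler function.
\end{remark}

\section{Applications}

\subsection{Schr\"odinger operator with a complex power potential on the half-line.}

\begin{theorem}\label{half}
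Let $1\le N<4$ and $0<\ga<\pi$. The eigenfunctions of $L$ are hereditarily complete
if and only if
\[
\ga\le\frac\pi\rho=\frac{2\pi N}{N+2}.
\]
\end{theorem}

\begin{proof}
Let $\ga\le\pi/\rho$, and let $f,g$ satisfy the hypothesis of (\ref{HC}). Then
$F(\la)=\langle(L-\la)^{-1}f,g\rangle$ is entire. By Lemmas \ref{est}(iv) and
\ref{res}, $\log|F|\le C(1+r^\rho)$ outside a narrow sector around the ray
$\al=\al_0$. Near this ray $FZ$ and $Z$ are $O(e^{Cr^\rho})$, and so is $1/Z$ on
the sides of the narrow sector. The Poisson--Jensen formula, in discs centred on
these sides, extends the bound for $F$ to the whole plane. By Lemma \ref{PL}, $F$
is a polynomial. Since $-\la F(\la)\to\langle f,g\rangle$ as $\la\to-\infty$, we get
$F=0$ and $\langle f,g\rangle=0$.

Let $\ga>\pi/\rho$, so that $N<2$. Put
$h(\la)=\prod_k(1-\la/\la_{2k})/(1-\la/\la_{2k+1})$. In the sector
$|\al-\al_0|<\pi$ the function $Zh$ is holomorphic and has only double zeros. So
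$Z_\ev=(Zh)^{1/2}$ and $Z_\od=Z/Z_\ev$ are holomorphic there. They vanish exactly
at the $\la_j$ with even and with odd $j$, respectively. For $\tau>0$ and odd $j$
put
\[
\Omega(\la)=\exp\big(\tau(e^{-i\ga/2}\la)^\rho+i\Lambda/2\big),\qquad
D=\Omega Z_\ev,\qquad D_j=\frac{\Omega Z_\od}{\la-\la_j}.
\]
We use Lemma \ref{est}(iv), (\ref{inter}), and the sub-mean value inequality for
$\log|D|$ and $\log|D_j|$ on unit circles. They show that for every
$\varepsilon>0$, uniformly in $j$,
\[
|D|+|D_j|\le C_\varepsilon e^{k(\al)r^\rho}\ \text{ in }\Sigma_0,\qquad
k(\al)=\max\{0,-r^{-\rho}\Im\Lambda\}+\tau\cos\rho\Big(\al-\frac\ga2\Big)+\varepsilon .
\]
By Lemma \ref{est}(i) the first term of $k$ is at most $p$, and less than $p$ on
$(0,\ga)$. The cosine is negative at both endpoints, because $\pi<\rho\ga<3\pi/2$.
So $k<p$ if first $\tau$ and then $\varepsilon$ are chosen small. By Theorem
\ref{trans}, $f=f_D$ and $g_j=f_{D_j}$ belong to $L_2(\RR_+)$, and
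$\sup_j\|g_j\|<\infty$.

Write $u_n=Y_0(\cdot,\la_n)$. Then $\langle f,u_n\rangle=0$ for even $n$, and
$\langle g_j,u_n\rangle=0$ for odd $n\ne j$. If the system were hereditarily
complete, $f$ would lie in the closed span of the $u_n$ with odd $n$. By
(\ref{norm}) this would give
\[
\langle f,g_j\rangle
=\frac{\langle f,u_j\rangle\langle g_j,u_j\rangle}{\langle u_j,u_j\rangle}
=-\frac{\Omega(\la_j)^2}{Y_0'(0,\la_j)} .
\]
At $\la_j$ the number $\Lambda$ is real. Hence $Y_0'(0,\la_j)\preceq1$ and
\[
\log|\Omega(\la_j)|=\tau e_j^\rho\cos\frac{\ga(2-N)}{4N},
\]
where the cosine is positive. So $\langle f,g_j\rangle$ would be unbounded, a
contradiction.
\end{proof}

The eigenfunctions of $L$ are complete for $N=1$, $\ga<5\pi/6$, by a theorem of
Savchuk and Shkalikov \cite{SS}. Tumanov \cite{Tu} proved that for each
$N\in(0,2)$ they are complete for $\ga<\ga_1(N)$, with some $\ga_1(N)>2\pi N/(N+2)$.

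\begin{corollary}
For $2\pi/3<\ga<5\pi/6$ the eigenfunctions of the Dirichlet Airy operator
$-d^2/dx^2+e^{i\ga}x$ are complete but not hereditarily complete. For every $s>1$
the Schatten class $\mathfrak S_s$ contains an injective dissipative operator
which is complete, together with its adjoint, and does not admit spectral
synthesis.
\end{corollary}

\begin{proof}
The first claim is immediate. The operator $-L^{-1}$ has nonnegative imaginary
part, and its adjoint is its complex conjugate. The form domain of $L$ is that of
$-d^2/dx^2+x^N$, and $e_j\asymp(j+1)^{1/\rho}$. So $L^{-1}\in\mathfrak S_s$ for
$s>\rho$. Take $N<2$ close to $2$ and $\ga$ slightly greater than $\pi/\rho$.
\end{proof}

\begin{remark}
The condition $s>1$ cannot be relaxed. An injective dissipative operator of trace
class admits synthesis, since Lidskii's completeness theorem \cite[Chapter V]{GK}
applies to its restriction to any closed invariant subspace.
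\end{remark}

\subsection{The Bender--Boettcher Hamiltonians. The resolvent formula.}
Let $0<\nu<2$, and let $H_\nu$ be given by (\ref{H}) on its maximal domain in
$L_2(\RR)$. The potential equals $e^{\pm i\ga}|x|^N$ for $\pm x>0$, where
\[
N=\nu+2,\qquad \ga=\pi\nu/2 .
\]
Now $\rho<1$ and $\al_0=\pi-4d$. Moreover,
\begin{equation}\label{golden}
2\ga\le\pi/\rho\iff\nu^2+2\nu\le4\iff\nu\le\sqrt5-1 .
\end{equation}

We recall the standard facts on the subdominant solution $y(z,\mu)$ of
$y''=(z^N+\mu)y$, $N>2$ \cite{Si,Ol,DDT}. It is entire in $\mu$, and
\begin{equation}\label{yz}
y=z^{-N/4}e^{-z^{N\rho}/(N\rho)}(1+o(1)),\qquad y'/y\sim-z^{N/2}
\qquad(z\to\infty,\ |\arg z|<3d).
\end{equation}
The factor $1+o(1)$ is uniformly bounded for $|\arg z|\le d$ and
$|z|\ge1+|\mu|^{2/(N-2)}$. As $\mu\to\infty$ with $|\arg\mu|\le\pi-\delta$,
uniformly in $z\ge0$,
\begin{equation}\label{ymu}
y\sim(z^N+\mu)^{-1/4}\exp\Big(a\mu^\rho-\int_0^z\sqrt{t^N+\mu}\,dt\Big),\qquad
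y'/y\sim-\sqrt{z^N+\mu},
\end{equation}
where $a=\int_0^\infty(\sqrt{t^N+1}-t^{N/2})\,dt=A/\cos(\pi/N)$. Finally,
$\Delta(\mu)=y(0,\mu)=\Delta(0)\prod_j(1+\mu/e_j)$ has order $\rho$ and finite type.

Put $\omega=e^{2id}$ and $y_k(z,\la)=\omega^{k/2}y(\omega^{-k}z,\omega^{2k}\la)$.
With $z=ix$, $\arg z=\pm\pi/2$, these functions solve the eigenvalue equation of
$H_\nu$. By (\ref{yz}), $W(y_0,y_{\pm1})=\pm2i$ in the variable $z$. Put
$\Delta_\pm(\la)=y_{\pm1}(0,\la)$, and extend $\psi_\la$ to the whole line by
\[
\psi_\la(x)=y_{\pm1}(ix,\la)/\Delta_\pm(\la),\qquad \pm x>0 .
\]
Then $\psi_\la(-x)=\overline{\psi_{\bar\la}(x)}$. The Wronskians give
\begin{equation}\label{M}
M(\la):=\psi_\la'(-0)-\psi_\la'(+0)=\frac{2T}{\Delta_+\Delta_-},\qquad
T=\frac{W(y_{-1},y_1)}{2i}=\frac{\Delta_++\Delta_-}{\Delta}.
\end{equation}
The function $T$ is entire, of finite type for the order $\rho$. Its zeros are the
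eigenvalues $E_n$, which are positive \cite{DDT}. By (\ref{ymu}),
\begin{equation}\label{Mas}
M(\la)\sim2(-\la)^{1/2}\qquad(r\to\infty,\ \al_0+\delta\le|\al|\le\pi).
\end{equation}

Let $R_D(\la)$ be the resolvent of the operator $L^*\oplus L$ obtained from $H_\nu$
by a Dirichlet condition at the origin. Matching derivatives at the origin gives
the Krein-type formula
\begin{equation}\label{KF}
(H_\nu-\la)^{-1}=R_D(\la)+\frac{\langle\,\cdot\,,\psi_\la\rangle}{M(\la)}\,\psi_\la .
\end{equation}
It shows that $H_\nu$ is $\cP$-self-adjoint. By (\ref{sect}), (\ref{ymu}) and
(\ref{Mas}), the resolvent is $O(1/r)$ on the negative half-axis. Hence
$-\la(H_\nu-\la)^{-1}\to I$ strongly as $\la\to-\infty$.

As in the reality proof of \cite{DDT}, $\Theta=\Delta_+/\Delta_-$ is a Blaschke
product in the upper half-plane with zeros $\la_j$. On $\RR$ its argument has the
derivative $\sum_j2\Im\la_j/|\la-\la_j|^2$, which is positive and bounded. The
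$E_n$ are the positive solutions of $\Theta=-1$. So they are simple zeros of $T$,
and
\begin{equation}\label{sep}
\inf_n(E_{n+1}-E_n)>0 .
\end{equation}
Green's formula gives
\begin{equation}\label{green}
\langle\psi_\la,\psi_{E_n}\rangle=\frac{M(\la)}{E_n-\la},\qquad
\langle\psi_{E_n},\psi_{E_n}\rangle=-\dot M(E_n).
\end{equation}
On $\RR$ the function $M$ is real, has no poles, and is positive to the left of
$E_0$. Therefore $\phi_n=|\dot M(E_n)|^{-1/2}\psi_{E_n}$ satisfies
$\PT\phi_n=\phi_n$ and $\langle\phi_n,\phi_m\rangle=(-1)^n\delta_{nm}$.

\subsection{The threshold $\nu=\sqrt5-1$.}

\begin{theorem}\label{main}
(i) Let $0<\nu\le\sqrt5-1$. Then $\{\phi_n\}$ is hereditarily complete, the
subspaces $\fL_\pm$ are maximal, and the closure of $\cC_0$ is a $\cC$-operator.

(ii) Let $\sqrt5-1<\nu<2$. Then $n_+=n_-=\infty$. So neither $\fL_+$ nor $\fL_-$ is
maximal, $\cP\cC_0$ has infinite deficiency indices, and the closure of $\cC_0$ is
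not a $\cC$-operator. The operator $H_\nu^{-1}$ does not admit spectral synthesis,
and there are $f,g\in L_2(\RR)$ such that
\[
\int fg\,dx=1,\qquad \int f\phi_n\,dx\int g\phi_n\,dx=0\quad\text{for all }n .
\]
\end{theorem}

To apply Proposition \ref{krein} in case (ii) we need $\cC_0$ to be densely
defined. This is provided by an auxiliary statement, proved after the theorem.

\begin{lemma}\label{dense}
For $\sqrt5-1<\nu<2$ the linear span of $\{\phi_n\}$ is dense in $L_2(\RR)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{LG}), (\ref{yz}) and scaling, $Z/\Delta_+=Y_0(x,\la)/y_1(ix,\la)$ is a
constant multiple of $\exp(b\la^\rho)$ for some $b$. Comparing Lemma \ref{est}(iv)
with (\ref{ymu}) for $0<\al<\al_0$, we find
\begin{equation}\label{ZD}
Z/\Delta_+=\mathrm{const}\cdot e^{b\la^\rho},\qquad
b=Ae^{i\pi/N}-ae^{2\pi i/N}=\frac a2\big(1-e^{2\pi i/N}\big).
\end{equation}

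(i) Let $f,g$ satisfy the hypothesis of (\ref{HC}). Then
$F(\la)=\langle(H_\nu-\la)^{-1}f,g\rangle$ is entire. By (\ref{KF}), (\ref{ZD}) and
Lemma \ref{res}, $FT\Delta_+\Delta_-$ has finite type for the order $\rho$. So has
$F$, being an entire quotient of two such functions. By (\ref{sect}) and
(\ref{Mas}), $F\preceq1$ at distance at least $1$ from $\Sigma'=\{|\al|\le\ga\}$.
By Lemma \ref{res}, $F\preceq e^{4p(\al)r^\rho}$ for $\ga-\delta\le\al\le\ga$. In
view of (\ref{golden}), Lemma \ref{PL} shows that $F$ is a polynomial. Letting
$\la\to-\infty$ we obtain $F=0$ and $\langle f,g\rangle=0$. Thus the system is
hereditarily complete, and in particular complete. Proposition \ref{krein} gives
the rest.

(ii) \emph{Step 1: an auxiliary function.} Write $T=T(0)T_\ev T_\od$, where $T_\ev$
and $T_\od$ are the products of the factors $1-\la/E_n$ over even and odd $n$. For
$\tau>0$ put
\[
\Phi(\la)=e^{(\kappa+\tau)\la^\rho}\frac{T_\ev(\la)}{\Delta_+(\la)\Delta_-(\la)},
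\qquad \kappa=a\cos\frac{2\pi}N,\qquad |\al|<\pi .
\]
Then $\Phi(\bar\la)=\overline{\Phi(\la)}$, and $D=\Phi Z$ is holomorphic near
$\Sigma_0$. In $\Sigma_0$ we have $|\Theta|<1$ and $\Im\la\ge r_0\sin\ga$. By
(\ref{inter}), (\ref{M}) and (\ref{ymu}),
\[
\frac{T_\ev}{\Delta_-}\preceq\frac{|T|^{1/2}}{|\Delta_-|}
\le\frac{\sqrt2}{|\Delta\Delta_-|^{1/2}}
\preceq\Big|\exp\Big(-\frac a2\big(1+e^{-2\pi i/N}\big)\la^\rho\Big)\Big| .
\]
Since $\kappa+b=\frac a2(1+e^{-2\pi i/N})$, this and (\ref{ZD}) give
\begin{equation}\label{Dest}
D\preceq\exp(\tau r^\rho\cos\rho\al),\qquad\la\in\Sigma_0 .
\end{equation}
The hypothesis on $\nu$ means that $\pi/2<\rho\ga<\pi$, so $\cos\rho\ga<0$. As
$p>0$ on $[0,\ga)$, there is $\tau_0>0$ such that $\tau\cos\rho\al<p(\al)$ on
$[0,\ga]$ for $0<\tau<\tau_0$. For such $\tau$, Theorem \ref{trans} applies to a
constant multiple of $D$. We extend $f_D$ by zero to $x<0$.

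\emph{Step 2: a function with coefficients $\Phi(E_n)$.} The function $M$ has no
zeros on $\partial\Sigma'$. By (\ref{Dest}), (\ref{Mas}) and Lemma \ref{est}(iv),
$\Phi/M=O(e^{-cr^\rho})$ there. Also $\|\psi_\la\|_{L_2(\RR)}\preceq1$ on
$\partial\Sigma'$, by Lemma \ref{res} and (\ref{sect}). Hence
\[
f_\tau=-\frac1{2\pi i}\int_{\partial\Sigma'}\frac{\Phi(\la)}{M(\la)}\,\psi_\la\,d\la
-f_D-\PT f_D
\]
belongs to $L_2(\RR)$. Let $\Sigma_0^*$ be the mirror image of $\Sigma_0$ in the
real axis. The set $\Pi=\Sigma'\setminus(\Sigma_0\cup\Sigma_0^*)$ is a half-strip
containing all $E_n$. By (\ref{green}) and (\ref{coef}),
\[
\langle f_\tau,\psi_{E_n}\rangle
=\frac1{2\pi i}\Big(\int_{\partial\Sigma'}-\int_{\partial\Sigma_0}
-\int_{\partial\Sigma_0^*}\Big)\frac{\Phi(\la)\,d\la}{\la-E_n}
=\frac1{2\pi i}\int_{\partial\Pi}\frac{\Phi(\la)\,d\la}{\la-E_n}.
\]
The function $\Phi$ has no poles in $\Pi$. There we have
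$|T_\ev(\la)|\le|T_\ev(\Re\la+i)|$, and since $\rho<1$ the other factors of $\Phi$
change by a bounded ratio between $\la$ and $\Re\la+i$. So (\ref{Dest}) gives
$\Phi\preceq e^{(\tau-p(0))r^\rho}$ in $\Pi$, and $\Phi$ decays exponentially. By
Cauchy's formula,
\[
\langle f_\tau,\phi_n\rangle=|\dot M(E_n)|^{-1/2}\,\Phi(E_n).
\]

\emph{Step 3: the size of the coefficients.} They vanish for even $n$. For odd $n$,
(\ref{M}) gives $\langle f_\tau,\phi_n\rangle=\beta_n\exp(\tau E_n^\rho)$, where
$\beta_n$ does not depend on $\tau$ and
\[
|\beta_n|^2=\frac{e^{2\kappa E_n^\rho}}{2|T(0)|\,|\Delta_+(E_n)|^2}
\cdot\frac{|T_\ev(E_n)|}{|\dot T_\od(E_n)|}.
\]
By (\ref{ymu}) the first factor is comparable to $E_n^{1/2}$. By (\ref{sep}) the
products $\prod_{m\ne n}(1+(E_n-E_m)^{-2})$ are bounded, so
$|T_\ev(E_n)|\ge c|T_\ev(E_n+i)|$. Also $|\dot T_\od(E_n)|\le|T_\od(E_n+i)|$. Now
(\ref{inter}) shows that $|\beta_n|\ge c/E_n$.

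Thus every nontrivial linear combination of the functions $f_\tau$,
$0<\tau<\tau_0$, has vanishing even coefficients and unbounded odd coefficients. By
Lemma \ref{dense} and Proposition \ref{krein}(c), $n_+=\infty$. Interchanging
$T_\ev$ and $T_\od$ gives $n_-=\infty$. By Proposition \ref{krein}(b) the system is
not hereditarily complete, so (\ref{HC}) and spectral synthesis fail. The remaining
assertions follow from Proposition \ref{krein}(a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
As in \cite{SS,Tu}, we look for additional rays on which a scalar entire function
grows slowly, although the resolvent does not. In this proof the factors hidden in
$\preceq$ are powers of $2+r$ only. Put $\al_*=\pi/(2\rho)=\pi-2d$.

Let $\al=\al_*$, let $r$ be large, and put $\mu=\omega^2\la$. Then
$\arg\mu=-\al_*$ and $\Re\mu^\rho=0$. The function $w(s)=y(se^{id},\mu)$ solves
$w''=(\omega\mu-s^N)w$. Hence
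\[
(\Im\bar ww')'=\Im(\omega\mu)\,|w|^2,\qquad|\Im(\omega\mu)|=r\sin4d .
\]
By (\ref{yz}), $|ww'|\to1$ as $s\to\infty$. By (\ref{ymu}), $|w(0)w'(0)|\le C$.
So $\int_0^\infty|w|^2ds\le C$. Together with the equation this gives $w\preceq1$
for $s\le1+r^{2/(N-2)}$, and for larger $s$ the same follows from (\ref{yz}).

Thus $u(z)=y(z,\mu)/\Delta(\mu)$ satisfies $u\preceq1$ on the ray $\arg z=d$. By
(\ref{ymu}), $u\preceq\exp(-cr^{1/2}z)$ for $z\ge0$. Apply the
Phragm\'en--Lindel\"of theorem to $u(z)\exp(icr^{1/2}e^{-id}z)$ in the sector
$0\le\arg z\le d$. Since $\psi_\la(x)=u(e^{i\al_0/2}x)$ and $\al_0/2<d$, we get
\begin{equation}\label{crit}
\psi_\la(x)\preceq\exp(-c_1r^{1/2}x),\qquad x\ge0,\quad\al=\al_* ,
\end{equation}
with $c_1>0$.

In the sector $\al_*-d\le\al\le\al_*$ one also has
$\psi_\la(x)\preceq\exp(C_1r^{1/2}x)$. For $x^N\le Kr$ this follows from Lemma
\ref{gron} started at $0$. For $x^N\ge Kr$ it follows from Lemma
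\ref{est}(iii),(iv). By (\ref{yz}) both bounds extend to all $r\ge0$.

Choose $\zeta\in\mathbb C$ so that $r^{-1/2}\Re(\zeta\la^{1/2})$ equals $-c_1$ for
$\al=\al_*$ and $C_1$ for $\al=\al_*-d$. For large $m$ the function
\[
\la\mapsto(\la+i)^{-m}\psi_\la(x)\exp(-\zeta\la^{1/2}x)
\]
is bounded on the two sides of this sector, uniformly in $x\ge0$. By the
Phragm\'en--Lindel\"of theorem it has the same bound inside. If $\al_1<\al_*$ is
close to $\al_*$, then $\Re(\zeta e^{i\al_1/2})<0$. So
$\|\psi_\la\|_{L_2(\RR_+)}\preceq1$ on the ray $\al=\al_1$. By (\ref{sect}) and
symmetry, $\|\psi_\la\|_{L_2(\RR)}\preceq1$ on both rays $\al=\pm\al_1$.

Now let $\langle f,\phi_n\rangle=0$ for all $n$. By (\ref{M}) and Lemma \ref{res},
$U=\langle f,\psi_\la\rangle/M$ is entire of order at most $\rho$. By (\ref{Mas}),
$U\preceq1$ on the rays $\al=\pm\al_1$. We may take $\pi/2<\al_1<\pi/(2\rho)$, and
then both sectors bounded by these rays have opening less than $\pi/\rho$. So $U$
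is a polynomial. It tends to zero as $\la\to-\infty$, and hence $U=0$.

By (\ref{KF}), $R_D(\la)f=(H_\nu-\la)^{-1}f$ is then entire. So on each half-line
$f$ annihilates all Dirichlet eigenfunctions. Since $\ga<\pi<\pi/\rho$, Theorem
\ref{half} gives $f=0$.
\end{proof}

\begin{remark}
Theorem \ref{main}(ii) does not exclude $\cC$-operators that extend $\cC_0$. Such
extensions exist for every complete $J$-orthonormal system \cite{KKS,BaK}. It shows
that each of them is an infinite-dimensional extension of the closure of $\cC_0$.
\end{remark}

\section{Conclusions}

For the Hamiltonians $p^2+x^2(ix)^\nu$ on the real line, the eigenfunctions produce
a $\cC$-operator by closure exactly when $\nu\le\sqrt5-1$. This range contains the
imaginary cubic oscillator. For $\sqrt5-1<\nu<2$ the non-maximal pairs of definite
subspaces considered abstractly in \cite{BK,KS,KKS} do occur, and the completeness
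relation in (\ref{BBJ}) cannot hold on all of $L_2(\RR)$ under any summation
method. No eigenvalues collide or leave the real axis at this threshold.

In both families treated here, synthesis fails exactly when the sector filled by
the values of the classical symbol becomes wider than $\pi/\rho$. Thus the
Keldysh--Lidskii condition, which is not necessary for completeness of these
operators, is necessary and sufficient for their spectral synthesis. Hamiltonians
with $\nu\ge2$, which are defined on complex contours, and half-line potentials
with $N<1$ are not covered by our proofs.

\end{document}
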